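# A short proof of the shape theorem for continuous-space birth processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezborodov, Di Persio, Krüger, Lebid and Ożański proved that a monotone, isotropic birth process in $\mathbb R^d$ grows asymptotically like a ball. We give a short, self-contained proof of their theorem in full generality. The two inclusions follow from one restart inequality, applied to two test functions. The proof uses no ergodic theorem, no hitting times and no comparison with another growth model.

## 1. Introduction

### The theorem

Let $b(x,\eta)\ge 0$ be a measurable function of a point $x\in\mathbb R^d$ and a finite set $\eta\subset\mathbb R^d$. The birth process $(\eta_t)_{t\ge0}$ starts from $\eta_0=\{0\}$. In state $\eta$, a particle is added in $dx$ at rate $b(x,\eta)\,dx$. The assumptions are those of [1].

- **(A1) Sublinear growth.** $b(x,\eta)\le\sum_{y\in\eta}a(x-y)$, where $a\ge0$ and $K:=\int e^{\alpha|x|}a(x)\,dx<\infty$ for some $\alpha>0$.
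- **(A2) Monotonicity.** If $\eta\subset\zeta$, then $b(x,\eta)\le b(x,\zeta)$.
- **(A3) Invariance.** $b(Ux,U\eta)=b(x,\eta)$ for every translation or rotation $U$.
- **(A4) Non-degeneracy.** There are $c_0,r>0$ such that $b(x,\eta)\ge c_0$ whenever $\operatorname{dist}(x,\eta)\le r$.

In [1] the rotation group is described as the orthogonal group of linear isometries. For $d\ge2$ we need only proper rotations. For $d=1$, (A3) includes the map $x\mapsto-x$, as it must: the rate $\mathbf 1\{x-y\in[-1,2]\text{ for some }y\in\eta\}$ spreads at speed $2$ to the right and $1/2$ to the left.

Write $B(x,\rho)$ for the closed ball, fix a unit vector $\omega$, and put
$$
\xi_t=\bigcup_{x\in\eta_t}B(x,r),\qquad M_t=\max_{x\in\eta_t}\langle x,\omega\rangle,\qquad v=\sup_{t>0}\frac{\mathbb E M_t}{t}.
$$
The process $M_t$ is nonnegative and nondecreasing. By (A3), the law of $(\eta_t)$ is rotation invariant, so $v$ does not depend on $\omega$.

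**Theorem.** *Assume (A1)–(A4). Then $0<v<\infty$, and for every $\varepsilon\in(0,1)$, almost surely,*
$$
B(0,(1-\varepsilon)vt)\ \subset\ \xi_t\ \subset\ B(0,(1+\varepsilon)vt)\qquad\text{for all large }t.
$$

This is the main theorem of [1], Theorem 2.8 in the arXiv version, with its constant identified as $\mu=1/v$.

### Previous work

Shape theorems go back to Richardson [2]. Deijfen [3] proved one for a continuum growth model which, for a deterministic outburst radius, is a special case of the process above.

To my knowledge, the only previous proof of the full theorem is in [1, Section 3]. It consists of a proposition and eleven lemmas, in five stages:

1. Growth is shown to be at most linear, by comparison with a branching random walk and Biggins's theorem [4].
2. Growth is shown to be at least linear, by discretization and comparison with the Eden model.
3. Liggett's subadditive ergodic theorem [5] is applied to the hitting times of the balls $B(nx,\lambda n|x|)$. This needs tail estimates and the strong Markov property.
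4. The limit is extended from integer to real multiples of $x$, and $\lambda$ is sent to $0$.
5. Covering arguments, using stages 1 and 2, turn the radial limits into the two inclusions.

There are lattice shape theorems that avoid the subadditive ergodic theorem, but they still require separate linear growth estimates. Gravner and Griffeath [6] combine such estimates with martingale concentration and the de Bruijn–Erdős theorem. Deshayes and Siest [7] combine them with an almost subadditive theorem for hitting times. Neither result covers the present model.

### What is new

The contribution is the proof. We define the speed as a supremum, so no limit has to be constructed in advance. We then use the operators
$$
Q_tf(y)=\mathbb E\min_{x\in\eta_t}f(y-x),\qquad\text{which satisfy}\qquad Q_{s+t}f\le Q_sQ_tf .
$$

- The test function $e^{\langle y,\omega\rangle/t}$ gives a telescoping bound on variances, and hence the outer inclusion.
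- The test function $e^{\theta|y|}\mathbf 1\{|y|>r/2\}$ shows that a target at distance $wt$, for any $w<v$, is missed at time $t$ with exponentially small probability. A union bound gives the inner inclusion.

The second estimate holds at every speed below $v$ and at the fixed scale $r$. This is why no preliminary linear lower bound and no separate hole-filling argument are needed.

No result of [1] is used. The tools are elementary properties of Poisson processes, Jensen's inequality, monotone convergence and the Borel–Cantelli lemma. Section 5 records some strengthenings that the proof also gives.

### Credit for ideas

The Poisson construction is standard and is the one used in [1]. Restarting from a single particle is the classical source of subadditivity [2]. Telescoping variances along doubling times is the idea of the Kesten–Hammersley lemma [8, 9]; we apply it to a bounded variable, so no second moment estimate is needed. Deducing a shape from directional speeds appears in [6, 10] and, for deterministic order-preserving operators, in [11]. Inequality (6) below is an exponential drift condition of the kind used in [12].

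## 2. The process and the restart inequality

Let $N$ be a Poisson process on $(0,\infty)\times\mathbb R^d\times(0,\infty)$ with Lebesgue intensity. An atom $(t,x,h)$ of $N$ is *accepted*, and $x$ is added at time $t$, if $h\le b(x,\eta_{t-})$.

The total rate $\lambda=\int b(x,\eta)\,dx$ of a nonempty state $\eta$ is finite by (A1) and positive by (A4). The rule therefore defines the births one after another, at times $\sigma_1<\sigma_2<\cdots$. Put $\sigma_0=0$.

From state $\eta$, the waiting time $\tau$ is exponential with rate $\lambda$, and the new location is independent of $\tau$ with density $b(\cdot,\eta)/\lambda$. Since $\mathbb P(\tau\le s)=\lambda\,\mathbb E(\tau\wedge s)$, summing over the first $n$ births gives the usual formula
$$
\mathbb E\sum_{x\in\eta_{t\wedge\sigma_n}}g(x)=g(0)+\mathbb E\int_0^{t\wedge\sigma_n}\!\!\int g(x)\,b(x,\eta_s)\,dx\,ds \tag{1}
$$
for Borel $g\ge0$.

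**Lemma 1.** *Almost surely $\sigma_n\to\infty$. Moreover, $v\le K/\alpha$.*

*Proof.* Let $Z(\eta)=\sum_{x\in\eta}e^{\alpha|x|}$ and $z_n(t)=\mathbb E Z(\eta_{t\wedge\sigma_n})$. By (A1) and the triangle inequality, $\int e^{\alpha|x|}b(x,\eta)\,dx\le KZ(\eta)$. Since $\eta_s=\eta_{s\wedge\sigma_n}$ for $s<\sigma_{n+1}$, formula (1) gives
$$
z_0(t)=1,\qquad z_{n+1}(t)\le1+K\int_0^tz_n(s)\,ds .
$$
By induction, $z_n(t)\le e^{Kt}$. As $Z(\eta_{\sigma_n})\ge n$, we get $\mathbb P(\sigma_n\le t)\le e^{Kt}/n$, so $\sigma_n\to\infty$. Jensen's inequality and monotone convergence now give $e^{\alpha\mathbb E M_t}\le\mathbb E Z(\eta_t)\le e^{Kt}$. ∎

**Lemma 2.** *For all $L,R>0$ there is $p>0$ such that*
$$
\mathbb P\big(\operatorname{dist}(y,\eta_L)\le r/2\big)\ge p\qquad\text{whenever }|y|\le R .
$$
*In particular, taking $y=r\omega$ shows that $v>0$.*

*Proof.* Fix an integer $m\ge3R/r$ and let $B_j=B(jy/m,r/3)$. Every point of $B_j$ is within distance $r$ of every point of $B_{j-1}$. With a positive probability that does not depend on $y$, each of the disjoint sets
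$$
\big((j-1)L/m,\ jL/m\big]\times B_j\times(0,c_0],\qquad j=1,\dots,m,
$$
contains an atom of $N$. Since $0\in B_0$, (A4) shows successively that these atoms are accepted. Then $\eta_L$ meets $B_m=B(y,r/3)$. ∎

For Borel $f:\mathbb R^d\to[0,\infty)$, recall that
$$
Q_tf(y)=\mathbb E\min_{x\in\eta_t}f(y-x).
$$
This is a Borel function, and $Q_tf\le f$ because $0\in\eta_t$. The operator $Q_t$ preserves order and commutes with multiplication by positive constants.

**Lemma 3 (restart inequality).** *For all $s,t\ge0$, we have $Q_{s+t}f\le Q_sQ_tf$.*

*Proof.* Fix $y$. Let $X$ be the particle of $\eta_s$ that minimizes $Q_tf(y-X)$, taking the oldest in case of a tie. Start a second process $\zeta$ from $\{X\}$ at time $s$, using the atoms of $N$ after time $s$. These atoms are independent of $X$. By translation invariance, $\zeta_{s+t}-X$ is therefore independent of $X$ and distributed as $\eta_t$.

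As long as $\zeta\subset\eta$, every atom accepted by $\zeta$ is accepted by $\eta$, by (A2). Induction over the births of $\zeta$ gives $\zeta_{s+t}\subset\eta_{s+t}$. Hence
$$
Q_{s+t}f(y)\le\mathbb E\min_{x\in\zeta_{s+t}}f(y-x)=\mathbb E\big[Q_tf(y-X)\big]=Q_sQ_tf(y).\qquad∎
$$

## 3. The outer inclusion

Fix $t>0$ and take $f(y)=e^{\langle y,\omega\rangle/t}$. Then $Q_sf=\mathbb E[e^{-M_s/t}]\,f$ for every $s$, so Lemma 3 gives
$$
\mathbb E e^{-M_{2t}/t}\le\big(\mathbb E e^{-M_t/t}\big)^2 .
$$
In terms of $W_t=e^{-M_t/t}\in(0,1]$, this says $\mathbb E[W_{2t}^2]\le(\mathbb E W_t)^2$, or equivalently
$$
\operatorname{Var}W_t\le\mathbb E[W_t^2]-\mathbb E[W_{2t}^2]. \tag{2}
$$

Fix an integer $m\ge1$ and let $t_k=2^{k/m}$. Since $2t_k=t_{k+m}$, the bounds (2) telescope:
$$
\mathbb E\sum_{k\ge0}\big(W_{t_k}-\mathbb E W_{t_k}\big)^2\le m .
$$
Thus $W_{t_k}-\mathbb E W_{t_k}\to0$ almost surely. By Jensen's inequality, $\mathbb E W_t\ge e^{-\mathbb E M_t/t}\ge e^{-v}$. Hence $\limsup_kM_{t_k}/t_k\le v$ almost surely.

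For $t_{k-1}\le t\le t_k$ we have $M_t/t\le2^{1/m}M_{t_k}/t_k$. Since $m$ is arbitrary,
$$
\limsup_{t\to\infty}M_t/t\le v\qquad\text{almost surely.} \tag{3}
$$

By compactness of the sphere, there are finitely many unit vectors $\omega_j$ such that $|x|\le(1+\varepsilon/2)\max_j\langle x,\omega_j\rangle$ for all $x$. Applying (3) to each of them gives
$$
\limsup_{t\to\infty}\frac1t\max_{x\in\eta_t}|x|\le(1+\varepsilon/2)v\qquad\text{almost surely.}
$$
As $r$ is fixed and $v>0$, it follows that $\xi_t\subset B(0,(1+\varepsilon)vt)$ for all large $t$.

## 4. The inner inclusion

Let $w=(1-\varepsilon)v$ and fix $u\in(w,v)$.

**Choice of constants.** By the definition of $v$, there is $L>0$ with $\mathbb E M_L>uL$. The progress made by time $L$ towards a target at distance $\ell\ge 0$ is
$$
D_\ell=\ell-\operatorname{dist}(\ell\omega,\eta_L)=\max_{x\in\eta_L}\big(\ell-|\ell\omega-x|\big)\in[0,\ell].
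$$
For each $x$, the quantity $\ell-|\ell\omega-x|$ is nondecreasing in $\ell$ by the triangle inequality, and tends to $\langle x,\omega\rangle$ as $\ell\to\infty$. So $D_\ell\uparrow M_L$, and by monotone convergence we can fix $R\ge r$ with $\mathbb E D_R>uL$.

Take $p$ from Lemma 2 for these $L$ and $R$. The function $\theta\mapsto\mathbb E e^{-\theta(D_R-uL)}$ equals $1$ at $\theta=0$ and has negative derivative there. We can therefore fix $\theta>0$ so small that $q=e^{-\theta uL}$ satisfies
$$
\mathbb E e^{-\theta D_R}\le q\qquad\text{and}\qquad1-p\le q. \tag{4}
$$

**The test function.** Let $f(y)=e^{\theta|y|}\mathbf 1\{|y|>r/2\}$. This is a nondecreasing function of $|y|$, so
$$
Q_tf(y)=\mathbb E\Big[e^{\theta\operatorname{dist}(y,\eta_t)}\,\mathbf 1\{\operatorname{dist}(y,\eta_t)>r/2\}\Big]. \tag{5}
$$
We claim that
$$
Q_Lf\le qf. \tag{6}
$$
There are three cases.

- If $|y|\le r/2$, then $Q_Lf(y)\le f(y)=0$.
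- If $r/2<|y|\le R$, then $\operatorname{dist}(y,\eta_L)\le|y|$ and Lemma 2 give $Q_Lf(y)\le(1-p)f(y)$.
- If $|y|>R$, then by rotation invariance $\operatorname{dist}(y,\eta_L)$ has the law of $|y|-D_{|y|}$, which is at most $|y|-D_R$. So $Q_Lf(y)\le\mathbb E[e^{-\theta D_R}]\,f(y)$.

Together with (4), this proves (6).

By Lemma 3 and (6), $Q_{(n+1)L}f\le Q_{nL}Q_Lf\le q\,Q_{nL}f$. Hence $Q_{nL}f\le q^nf$, and (5) yields
$$
\mathbb P\big(\operatorname{dist}(y,\eta_{nL})>r/2\big)\le e^{\theta(|y|-unL)}\qquad\text{for all }y\in\mathbb R^d,\ n\ge1. \tag{7}
$$

**The union bound.** The ball $B(0,w(n+1)L)$ can be covered by at most $Cn^d$ balls of radius $r/2$ centred in it, where $C$ does not depend on $n$. If every centre is within $r/2$ of $\eta_{nL}$, then the whole ball lies in $\xi_{nL}$. So (7) gives
$$
\mathbb P\big(B(0,w(n+1)L)\not\subset\xi_{nL}\big)\le Cn^d\,e^{\theta wL}\,e^{-\theta(u-w)nL}. \tag{8}
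$$
The right side is summable in $n$. By the Borel–Cantelli lemma, almost surely, for all large $n$ and all $t\in[nL,(n+1)L]$,
$$
B(0,wt)\subset B(0,w(n+1)L)\subset\xi_{nL}\subset\xi_t .
$$
This completes the proof of the theorem. ∎

## 5. What else the proof gives

Nothing in this section is needed for the theorem.

**An exponential bound up to the true speed.** By (8), for every $w\in(0,v)$ there are $c,C'>0$ such that
$$
\mathbb P\big(B(0,wt)\not\subset\xi_t\big)\le C'e^{-ct}\qquad\text{for all }t\ge0.
$$
The corresponding estimate in [1, Lemma 3.5] is $\exp(-t^{1/4})$, for large $t$ and some sufficiently small $w$.

**The weakest possible non-degeneracy condition.** Remark 2.6 of [1] notes that (A4) could be weakened to a lower bound on an annulus, at the price of a more intricate proof. In fact (A4) can be replaced by
$$
\int b(x,\{0\})\,dx>0,
$$
with any $r>0$ in the definition of $\xi_t$. This condition is necessary, since otherwise no particle is ever born.

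To see that it suffices, note that the total rate stays positive by (A2), so only Lemma 2 needs a new proof. Let
$$
G=\{y:\ \mathbb P(\operatorname{dist}(y,\eta_t)<\delta)>0\text{ for all }t,\delta>0\}.
$$
If $y,y'\in G$, restarting at time $t/2$ from the particle nearest to $y$, as in Lemma 3, shows that $y+y'\in G$. By (A3), $G=-G$. Thus $G$ is a subgroup of $\mathbb R^d$.

The law of the first birth shows that $G$ contains the support $S$ of the measure $b(x,\{0\})\,dx$, and $S$ has positive Lebesgue measure. Steinhaus's theorem states that $S-S$ contains a neighbourhood of $0$ for every measurable set $S$ of positive measure. Hence $G=\mathbb R^d$. Covering $B(0,R)$ by finitely many balls of radius $r/4$, and taking $\delta=r/4$ at their centres, gives the uniform constant $p$ of Lemma 2.

**Integrable kernels.** The exponential moment was used only to show that $v<\infty$; the analogous observation about the original proof is made in [13]. If $a$ is merely integrable, the proof of Lemma 1 with $\alpha=0$ still gives $\sigma_n\to\infty$. If $v<\infty$, both inclusions then hold as stated. If $v=\infty$, Section 4 applies to all finite $0<w<u$, so for every $w>0$, almost surely $B(0,wt)\subset\xi_t$ for all large $t$.
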